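\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Majority-Quorum Rules and the Last Tie: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of when to close a vote whose ballots arrive at random
from a finite electorate before a deadline. Bhatt, Gehrlein, and Valkanova (2026)
show that the optimal rule is a threshold on the vote lead, varying with turnout
and time, and they locate the threshold for large electorates and high stakes.
We derive both results from one reflection identity: the probability that the
current leader is not the majority choice is half the probability that the count
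will tie again. A single vote therefore has value only at a tie, and the
threshold theorem follows by a short induction, without likelihood ratios or
coupling. The value of waiting is given by the distribution of the last tie,
which has a product formula, and the approximation theorem follows from
Stirling's formula, without approximating the posterior. It also holds for a
wider range of stakes, with the log reward-to-cost ratio as large as the square
root of the size of the electorate.
\end{abstract}

\section{Introduction}

Closing a vote early saves time and risks naming the wrong winner. A committee
that is still collecting ballots faces this choice, as do a pollster with a
partly answered survey and an online community in the middle of a referendum.
Each would like to know whether the votes still to come are worth the wait.

These settings share an elementary feature. The lead changes by one with each
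ballot, so the trailing side cannot win without first drawing level. Once the
count is level, an observer with no initial bias regards the two sides as equally
likely to win. How much of the optimal stopping rule follows from this
observation alone?

We answer the question in the model of \citet{BGV2026}, henceforth BGV. A planner
watches ballots arrive in Poisson batches from a finite electorate, pays for
every period of delay, and must decide by a deadline. She is rewarded if her
decision agrees with the majority of the whole electorate. The central result of
BGV is that, at each date and turnout, she should wait exactly when the lead is
below a threshold. Their second theorem approximates that threshold in closed
form. We give short, self-contained proofs of both.

Our proof of the threshold theorem works with the lead instead of the posterior
belief. The expected gain from one more vote is non-negative at a tie and zero
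everywhere else, so it is non-increasing in the lead with no calculation at all.
Averaging over one vote preserves this monotonicity, and the gain from waiting is
assembled from these two pieces. BGV use likelihood-ratio orderings of the
hypergeometric and Beta-Binomial families, two stochastic dominance statements
about next period's belief, and a coupling. We need none of them.

We then turn to the approximation. Imagine the count continued until every voter
has been heard. In expectation, the planner earns half the reward for free and
the other half if she stops after the \emph{last tie} of this complete count. The
distribution of the last tie is a product of binomial probabilities, so the value
of waiting is an explicit sum of non-negative terms. Estimating that sum up to a
constant factor is enough. This replaces BGV's Laplace expansion of the
posterior, their martingale time change and Gaussian belief dynamics, and their
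comparison of the exact option value with a Gaussian one.

Section~\ref{sec:lit} records the sources of the ideas we use.
Section~\ref{sec:model} sets out the model and the two facts about ties.
Sections~\ref{sec:threshold} and~\ref{sec:approx} state the threshold and
approximation theorems, and Section~\ref{sec:conclusion} discusses their scope.
Complete proofs are in the Appendix.

\section{Related Literature}
\label{sec:lit}

The argument draws on three bodies of work: sequential testing, ties in urn
processes, and monotone stopping problems.

The first begins with \citet{Wald1945}. \citet{Lai1979} studies sequential tests
under sampling without replacement, and \citet{EkstromWang2021} obtain structural
results for Bayesian tests of composite hypotheses with general priors. The
closest work is BGV, to whom the model and both theorems are due. We also keep
three ideas from their proofs: induction on the difference between the
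continuation and stopping values, revealing a batch one vote at a time so that
leads of equal parity cannot cross, and bracketing the boundary by the cost of
one period and the cost of all remaining periods.

The second concerns the P\'olya urn, which describes the votes under a uniform
prior. \citet{Antal2010} compute the probability that the urn ever reaches a tie.
\citet{Wallstrom2012} shows by symmetry that it is twice the probability that the
trailing color prevails in the limit. Our Lemma~\ref{lem:reflection} is his
argument applied to a finite count. The factorization in Lemma~\ref{lem:lasttie}
follows the classical treatment of the last zero of a simple random walk
\citep[Section~III.4]{Feller1968}. In crowd labeling with Beta priors,
\citet{Chen2015} write accuracy as a sum of one-step gains, following
\citet{XieFrazier2013}, and note that the gain vanishes when the counts are
unequal. This is a discrete counterpart of Tanaka's formula.

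The third derives threshold policies from monotonicity. Transition operators that
preserve monotone functions are studied by \citet{Daley1968}, and
\citet{OhOzer2016} develop the general principle that such transitions, together
with a monotone one-step benefit, yield a threshold rule. Our contribution is to
show that ties supply the monotone benefit in BGV's problem and also give its
option value exactly. No result from these papers is assumed below.

\section{Model}
\label{sec:model}

The model is that of BGV. There are $N$ voters, with $N$ odd, of whom $M^+$ favor
a proposal and the rest oppose it. The planner's prior on $M^+$ is uniform on
$\{0,\dots,N\}$. She wishes to accept the proposal exactly when $M^+>N/2$.

\subsection{Vote Arrival}

Voters are heard in a uniformly random order. Turnout starts at $s_0=0$ and
evolves as $s_t=\min\{s_{t-1}+A_t,\,N\}$ for $t=1,\dots,T$. The variables
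$A_t\sim\mathrm{Poisson}(\lambda(t))$, with $\lambda(t)>0$, are independent of
one another and of the votes. Put $\Lambda(t)=\lambda(1)+\dots+\lambda(t)$. A
tally of $s^+$ votes in favor and $s^-$ against has \emph{turnout} $s=s^++s^-$
and \emph{lead} $d=|s^+-s^-|$. The feasible leads at turnout $s$ are the integers
in $[0,s]$ with the parity of $s$.

The random order defines a complete count of all $N$ votes, including those the
planner never sees. Its \emph{last tie} $L$ is the largest $k\ge0$ such that the
first $k$ votes are evenly split. Since $N$ is odd, $L\le N-1$.

\subsection{Bayesian Updating and the Last Tie}

Under the uniform prior, the votes have the law of tosses of a coin whose bias is
uniform on $[0,1]$. Any given string of $s$ initial votes with tally $(s^+,s^-)$
thus has probability
\begin{equation}
\label{eq:string}
\int_0^1 x^{s^+}(1-x)^{s^-}\,dx=\frac{1}{(s+1)\binom{s}{s^+}} .
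\end{equation}
By Bayes' rule, the posterior probability that the majority is in favor is
\begin{equation}
\label{eq:belief}
\mu(s^+,s^-)=\binom{N+1}{s+1}^{-1}\sum_{N/2<m\le N}\binom{m}{s^+}\binom{N-m}{s^-}.
\end{equation}
Because \eqref{eq:string} depends only on the tally and is symmetric in $s^+$ and
$s^-$, the pair $(d,s)$ is a Markov chain as votes are revealed one by one. Its
transition operator is
\begin{equation}
\label{eq:K}
Kf(d,s)=p\,f(d+1,s+1)+(1-p)\,f(|d-1|,s+1),\qquad p=\frac{s+d+2}{2s+4},
\end{equation}
for $s<N$. We set $Kf(d,N)=f(d,N)$, so that $K^a$ describes $a$ potential
arrivals even when the electorate runs out.

\begin{lemma}
\label{lem:reflection}
Let $h(d,s):=P(L\ge s\mid d,s)$ be the probability that the count is tied now or
later. If $s^+\ge s^-$, then $\mu(s^+,s^-)=1-\tfrac12h(d,s)$. Consequently,
$\max\{\mu,1-\mu\}=1-\tfrac12h$ at every tally.
\end{lemma}

\begin{proof}
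Given in Appendix~\ref{app:reflection}.
\end{proof}

This is the only lemma needed for the threshold theorem. For the approximation we
also use the law of $L$. Let $b(a,d):=2^{-a}\binom{a}{(a+d)/2}$, understood as
zero if $d>a$ or $a+d$ is odd.

\begin{lemma}
\label{lem:lasttie}
For $0\le a<N-s$,
\[
q_a:=P(L=s+a\mid d,s)
=\frac{s+1}{s+a+2}\cdot\frac{b(s,d)\,b(a,d)\,b(N-s-a-1,0)}{b(N+1,0)} .
\]
\end{lemma}

\begin{proof}
Given in Appendix~\ref{app:lasttie}.
\end{proof}

\subsection{Decision Problem}

A correct decision earns $R>0$, each period of waiting costs $\kappa>0$, and
$\rho:=R/\kappa$. Stopping is worth $U=R\max\{\mu,1-\mu\}$, which is a function
of $(d,s)$. The value function satisfies $V_T=U$ and, for $t<T$,
\begin{equation}
\label{eq:bellman}
V_t=\max\{U,\mathcal C_t\},\qquad
\mathcal C_t=-\kappa+\sum_{a\ge0}P(A_{t+1}=a)\,K^aV_{t+1}.
\end{equation}
We write $H_t:=\mathcal C_t-U$ for the net gain from waiting. As in BGV, an
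indifferent planner stops, so the optimal rule $\phi^*$ continues exactly when
$t<T$ and $H_t>0$.

\section{Threshold Structure of the Optimal Rule}
\label{sec:threshold}

If a lead is large enough to justify closing the vote, any larger lead at the
same turnout and date should justify it too. This is the content of BGV's
Theorem~1.

\begin{theorem}
\label{thm:threshold}
For every date $t$ and turnout $s$ there is an integer $d_t^*(s)\ge0$ such that
$\phi^*$ continues at $(d,s,t)$ exactly when $d<d_t^*(s)$. Normalized as the
least such integer, the threshold is unique and satisfies
$d_t^*(N)=0$.\footnote{Uniqueness requires a normalization because not every
integer is a feasible lead. This one agrees with the definition in BGV's proof.}
\end{theorem}

\begin{proof}
Given in Appendix~\ref{app:threshold}.
\end{proof}

Away from a tie, one vote cannot put the trailing side ahead, so it cannot
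improve the decision. Waiting pays only through the ties that the count may reach
later, and a larger lead makes them harder to reach. The proof uses neither the
value of $p$ in \eqref{eq:K} nor the Poisson law. It applies unchanged to every
full-support prior that is symmetric under $M^+\mapsto N-M^+$, and to independent
batch sizes with arbitrary distributions.

\section{Approximating the Optimal Threshold}
\label{sec:approx}

Theorem~\ref{thm:threshold} gives the form of the rule but not the position of
its boundary. Following BGV, forecast final turnout by
$\hat s_T:=\min\{s+\Lambda(T)-\Lambda(t),\,N\}$, and put
\[
z:=\frac{(d/s)^2}{1/s-1/\hat s_T},\qquad
\ell_\rho:=2\log\rho-2\log\log\rho .
\]

\begin{definition}
The rule $\hat\phi$ stops if $t=T$, $s=N$, or $z\ge\ell_\rho$, and continues
otherwise.
\end{definition}

The two rules are compared on the set of states
\[
\mathcal S_\varepsilon:=\bigl\{(d,s,t):\ t<T,\quad s\ge\varepsilon N,\quad
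s+\varepsilon N\le\hat s_T\le(1-\varepsilon)N\bigr\}.
\]

\begin{theorem}
\label{thm:approx}
Given $T$ and $\varepsilon\in(0,\tfrac12)$, there are constants $B$,
$N_\varepsilon$, and $\rho_\varepsilon$, depending on nothing else, with the
following property. If $N\ge N_\varepsilon$, $\rho\ge\rho_\varepsilon$, and
$\log\rho\le\sqrt N$, then $\phi^*$ agrees with $\hat\phi$ at all states of
$\mathcal S_\varepsilon$ with $|z-\ell_\rho|\ge B$. In particular, they agree at
all states of $\mathcal S_\varepsilon$ with
\begin{equation}
\label{eq:band}
\left|\frac{z}{\ell_\rho}-1\right|>\frac{\log\log\rho}{\log\rho}.
\end{equation}
\end{theorem}

\begin{proof}
Given in Appendix~\ref{app:approx}.
\end{proof}

BGV's Theorem~2 is the last assertion under the stronger hypothesis
$\log\rho\le\varepsilon N^{1/3}$. In that range their proof also gives a band of
bounded width.

The last tie accounts for both terms of $\ell_\rho$. Waiting until the deadline
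raises the expected reward by $R/2$ times the probability that
$s\le L<s_T$.\footnote{As a check, take $N=7$ and the tally $(3,1)$.
Lemma~\ref{lem:lasttie} gives $q_0=q_1=0$ and $q_2=1/7$, so $\mu=13/14$. With
$R=10$, $\kappa=1/2$, and one period left at rate $5$, the continuation value is
$\frac{65}{7}-\frac12+\frac57P(A_T>2)\approx9.411$. Both numbers match an example
that BGV solve by backward induction.} Near the boundary, this probability comes
from about $N/z$ values of $L$ close to $\hat s_T$, each with probability of order
$e^{-z/2}/N$. It is therefore of order $e^{-z/2}/z$, which is comparable to
$1/\rho$ when $z=\ell_\rho+O(1)$.

\section{Discussion and Conclusion}
\label{sec:conclusion}

Deciding when to close the vote is the same problem as trying to stop after the
last tie of the count. Seen this way, the existence of a threshold is a
consequence of symmetry and of the fact that the lead moves in unit steps. The
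uniform prior and the Poisson arrivals enter only in locating the threshold.

The method has limits. We estimate the option value up to constant factors, which
is all Theorem~\ref{thm:approx} requires, whereas BGV's Gaussian calculation also
identifies the leading constant. The reflection needs a prior and a reward that
treat the two alternatives alike. With weighted votes, the lead can change sides
without passing through a tie, and a different argument would be needed.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Proof of Lemma~\ref{lem:reflection}}
\label{app:reflection}

Condition on the first $s$ votes, with $s^+\ge s^-$. If $L<s$, the proposal is
ahead and stays ahead. If $L\ge s$, reverse every vote after the last tie. This
is an involution of the complete counts with $L\ge s$, and it fixes the first $s$
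votes. It swaps the two final totals, so it changes the winner and, by
\eqref{eq:string}, preserves probability. Hence $1-\mu=\tfrac12h\le\tfrac12$. The
last claim follows by symmetry. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}}
\label{app:threshold}

Call $f(d,s)$ \emph{monotone} if it is non-increasing in the feasible lead $d$
for each $s$. The operator $K$ preserves this property. It is the identity at
$s=N$, and for $s<N$ and feasible $d$, $d+2$, formula \eqref{eq:K} gives
\[
Kf(d,s)\ \ge\ f(d+1,s+1)\ \ge\ Kf(d+2,s).
\]

By Lemma~\ref{lem:reflection}, the gain from one vote is
$g:=KU-U=\tfrac R2(h-Kh)$. If $d>0$, any tie lies in the future, so $h=Kh$ and
$g=0$. If $d=0$, then $h=1\ge Kh$ and $g\ge0$. Thus $g$ is monotone.

Let $W_t:=V_t-U$. Substituting $K^aU-U=\sum_{0\le j<a}K^jg$ in
\eqref{eq:bellman} gives, for $t<T$,
\[
H_t=-\kappa+\sum_{a\ge0}P(A_{t+1}=a)\Bigl(K^aW_{t+1}+\sum_{0\le j<a}K^jg\Bigr),
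\qquad W_t=\max\{0,H_t\}.
\]

\textit{Terminal state.} The function $W_T=0$ is monotone.

\textit{Inductive step.} If $W_{t+1}$ is monotone, so is every term in the
formula for $H_t$. Hence $H_t$ and $W_t$ are monotone.

The leads at which $\phi^*$ continues therefore form an initial segment of the
feasible leads. The least threshold is one more than the largest of them, or zero
if there are none. There are none at $t=T$, and none at $s=N$, where
$H_t=-\kappa$. \qed

\subsection{Proof of Lemma~\ref{lem:lasttie}}
\label{app:lasttie}

Both sides vanish if $k:=s+a$ is odd, so let $k=2j$ and $N+1=2n$. There are
$2^ab(a,d)$ strings of $a$ further votes that end in a tie. By \eqref{eq:string},
\begin{equation}
\label{eq:reach}
P(\text{tie at turnout }k\mid d,s)
=2^ab(a,d)\,\frac{(s+1)\binom{s}{s^+}}{(k+1)\binom kj}
=\frac{s+1}{k+1}\cdot\frac{b(s,d)\,b(a,d)}{b(k,0)}.
\end{equation}
The next vote makes the lead one. By Lemma~\ref{lem:reflection}, the probability
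of no further tie is then $1-h(1,k+1)=\mu(j+1,j)-\mu(j,j+1)$. With
$F(m):=\binom{m}{j+1}\binom{N+1-m}{j+1}$, Pascal's rule gives
\[
\binom{m}{j+1}\binom{N-m}{j}-\binom{m}{j}\binom{N-m}{j+1}=F(m)-F(m+1).
\]
The difference of the two sums in \eqref{eq:belief} thus telescopes, and since
$F(N+1)=0$,
\begin{equation}
\label{eq:escape}
1-h(1,k+1)=\frac{\binom{n}{j+1}^2}{\binom{2n}{2j+2}}
=\frac{b(k+2,0)\,b(N-k-1,0)}{b(N+1,0)}.
\end{equation}
Multiply \eqref{eq:reach} by \eqref{eq:escape} and use
$b(k+2,0)/b(k,0)=(k+1)/(k+2)$. \qed

\subsection{Proof of Theorem~\ref{thm:approx}}
\label{app:approx}

Condition throughout on a state $(d,s,t)\in\mathcal S_\varepsilon$. Let
$r:=N-s$, and let $A:=A_{t+1}+\dots+A_T$, a Poisson variable with mean
$\bar a=\hat s_T-s$. Each of $s$, $\bar a$, and $r-\bar a$ lies in
$[\varepsilon N,N]$. For $a>0$ put $z_a:=d^2(1/s+1/a)$, so that $z=z_{\bar a}$.
Since $A$ is independent of the votes,
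\begin{equation}
\label{eq:Q}
Q:=P(s\le L<s_T)=\sum_{a=0}^{r-1}P(A>a)\,q_a .
\end{equation}
Step~1 estimates $q_a$, Step~2 estimates $Q$, and Step~3 compares $Q$ with the
cost of delay. Constants in $\lesssim$, $\gtrsim$, and $\asymp$ depend only on
$\varepsilon$, and $N$ is taken large in terms of $\varepsilon$.

\paragraph{Step 1: The summands.}
Stirling's formula gives $n!\asymp\sqrt{n+1}\,(n/e)^n$ for all $n\ge0$. Hence,
for $a\ge1$ and $0\le d\le a$ with $a+d$ even,
\[
b(a,d)\asymp\frac{e^{-aI(d/a)}}{\sqrt{a-d+1}},\qquad
I(x):=\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x)=\sum_{i\ge1}\frac{x^{2i}}{2i(2i-1)}.
\]
The series shows that $x^4/12\le I(x)-x^2/2\le x^4$ on $[0,1]$. It follows that
$b(a,d)\lesssim a^{-1/2}e^{-d^2/(2a)}$. This is immediate for $d\le a/2$, and for
$d>a/2$ the quartic term supplies a factor $e^{-a/192}\lesssim a^{-1/2}$. The
reverse inequality holds if $d^4\lesssim a^3$.

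In Lemma~\ref{lem:lasttie}, the first factor lies in $[\varepsilon,1]$, while
$b(N+1,0)\asymp s^{-1/2}$ and, for $a+d$ even, $b(r-a-1,0)\asymp(r-a)^{-1/2}$.
Also $q_a=0$ if $d>a$ or $a+d$ is odd. Therefore
\begin{equation}
\label{eq:q}
q_a\lesssim\frac{e^{-z_a/2}}{\sqrt{a(r-a)}}\qquad(1\le a<r),
\end{equation}
and the reverse inequality holds if $a+d$ is even, $a\ge\varepsilon N/2$, and
$d^2\le2N^{3/2}$. (The last two conditions imply $d\le a$ for large $N$.)

\paragraph{Step 2: The sum.}
We show that there are $c,C>0$, depending only on $\varepsilon$, such that for
every $y\in[2,2\sqrt N]$,
\begin{equation}
\label{eq:two-sided}
z\le y\ \Longrightarrow\ Q\ge c\,\frac{e^{-y/2}}{y},
\qquad\qquad
z\ge y\ \Longrightarrow\ Q\le C\,\frac{e^{-y/2}}{y}.
\end{equation}

\textit{Lower bound.} Let $z\le y$, so that $d^2\le sz\le2N^{3/2}$. Keep only the
terms of \eqref{eq:Q} with $a+d$ even and $(1-1/y)\bar a\le a\le\bar a$. This
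interval has length $\bar a/y\ge\varepsilon\sqrt N/2$, so there are
$\gtrsim N/y$ such terms. Each has $a\ge\varepsilon N/2$ and
$z_a\le z/(1-1/y)\le y+2$, so $q_a\gtrsim e^{-y/2}/N$ by Step~1. Each also has
$P(A>a)\ge P(A>\bar a)\ge\tfrac13$ for large $N$, by the central limit theorem.
Summing gives the first implication.

\textit{Upper bound.} Let $z\ge y$. Then $d>0$, so $q_0=0$. The tangent-line
bound $1/a\ge1/\bar a-(a-\bar a)/\bar a^2$ gives
\[
z_a\ \ge\ y\,\frac{1/s+1/a}{1/s+1/\bar a}\ \ge\ y-2\theta(a-\bar a),
\qquad
\theta:=\frac{ys}{2\bar a(s+\bar a)}\asymp\frac yN .
\]
Since $\theta\lesssim N^{-1/2}$, we have
$\E\,e^{2\theta(A-\bar a)}=\exp\{\bar a(e^{2\theta}-1-2\theta)\}\lesssim1$.
Markov's inequality then gives $P(A>a)\lesssim\min\{1,e^{-2\theta(a-\bar a)}\}$.
Inserting these bounds and \eqref{eq:q} in \eqref{eq:Q},
\[
Q\lesssim e^{-y/2}\sum_{a=1}^{r-1}\frac{e^{-\theta|a-\bar a|}}{\sqrt{a(r-a)}} .
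\]
Where $|a-\bar a|\le\varepsilon N/2$, the denominators are at least
$\varepsilon N/2$ and the numerators sum to at most
$2/(1-e^{-\theta})\lesssim1/\theta$. Elsewhere the numerators are at most
$e^{-\theta\varepsilon N/2}\lesssim1/(N\theta)$, and
$\sum_{a=1}^{r-1}(a(r-a))^{-1/2}\le2\sum_{1\le a\le r/2}(ar/2)^{-1/2}\le4$. Both
parts of the sum are thus $\lesssim1/(N\theta)\asymp1/y$, which gives the second
implication.

\paragraph{Step 3: Bracketing the boundary.}
By Lemma~\ref{lem:reflection}, stopping at date $u$ is worth $\tfrac R2$ plus
$\tfrac R2$ times the probability, given the history, that $L<s_u$. Summing over
the possible dates, a strategy that stops at a random date $\sigma$ has expected
reward $\tfrac R2\{1+P(L<s_\sigma)\}$. This exceeds $U(d,s)$ by
$\tfrac R2P(s\le L<s_\sigma)$, which is at most $\tfrac R2Q$, with equality for
$\sigma=T$. Every strategy that continues costs at least $\kappa$, and waiting
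until $T$ costs at most $\kappa T$. Hence
\begin{equation}
\label{eq:bracket}
\tfrac12\rho Q-T\ \le\ H_t(d,s)/\kappa\ \le\ \tfrac12\rho Q-1 .
\end{equation}

Choose $B\ge1$ with $Ce^{-B/2}<2$ and $ce^{B/2}>4T$. Then choose
$\rho_\varepsilon$ so that $B\le\log\log\rho\le\tfrac13\log\rho$ for all
$\rho\ge\rho_\varepsilon$. The numbers $y_\pm:=\ell_\rho\pm B$ lie in
$[\log\rho,2\log\rho]\subseteq[2,2\sqrt N]$, and
\[
\rho\,\frac{e^{-y_\pm/2}}{y_\pm}=e^{\mp B/2}\,\frac{\log\rho}{y_\pm}.
\]
If $z\ge y_+$, then \eqref{eq:two-sided} gives $\rho Q\le Ce^{-B/2}<2$, so
$\phi^*$ stops by \eqref{eq:bracket}. If $z\le y_-$, it gives
$\rho Q\ge\tfrac12ce^{B/2}>2T$, so $\phi^*$ continues. In both cases $\hat\phi$
does the same. Finally, since $\ell_\rho\ge\log\rho$, condition \eqref{eq:band}
implies $|z-\ell_\rho|>\log\log\rho\ge B$. \qed

\end{document}
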